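\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\co}[1]{\operatorname{conv}[#1]}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\LARGE Non-Monotonicity of the Sample Range of 3-D Data:\\[1mm]
A Short Proof via Zonoids}

\vspace{0.4cm}
\rule{5cm}{0.01cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kunis, Reichenwallner and Reitzner proved that the expected volume of a random tetrahedron in a three-dimensional convex body can decrease when the body is enlarged. Their argument needs thirteen moments evaluated by computer, a polynomial of degree 26 found by linear programming, and the solution of Klee's problem. We give a short proof which uses none of these and can be checked by hand. The counterexample is a small perturbation of a circular cone. The only quoted results it needs are the formula for the volume of a zonoid and Urysohn's inequality.
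\end{abstract}

\section{Introduction}

The sample range of finitely many points in $\R^d$ is their convex hull. On the line, two independent uniform points of an interval span on average a third of it, so a longer interval gives a larger expected range. Meckes \cite{meck} asked whether the same is true for $d+1$ points in a convex body in $\R^d$: does the expected volume of the random simplex grow with the body?

We are concerned with $d=3$. For a convex body $K\subset\R^3$, independent uniform points $X_1,\dots,X_4$ in $K$, and $z\in\R^3$, put
\[
V(K)=\E\,|\co{X_1,X_2,X_3,X_4}|,\qquad
V(K,z)=\E\,|\co{X_1,X_2,X_3,z}|,
\]
where $|\cdot|$ stands for volume. We give a new proof of the following result.

\begin{theorem}[Kunis, Reichenwallner and Reitzner \cite{krr}]\label{Th1}
There are convex bodies $L\subset K$ in $\R^3$ with $V(L)>V(K)$.
\end{theorem}

All other dimensions had been settled by Rademacher \cite{rad}: monotonicity holds for $d\le 2$ and fails for $d\ge4$. For $d=3$ he found numerical evidence of failure and asked for an easy argument. Higher moments were treated in \cite{rad} and by Reichenwallner and Reitzner \cite{rr}. Like these papers and \cite{krr}, we start from Rademacher's reduction to a single body. Its proof is included below.

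\begin{lemma}[Rademacher \cite{rad}]\label{lem:cut}
If $V(C,z)<V(C)$ for some convex body $C\subset\R^3$ and some $z\in\bd C$, then there are convex bodies $L\subset K$ with $V(L)>V(K)$.
\end{lemma}

In \cite{krr} the lemma is applied to a tetrahedron $T$ and the centroid $c$ of a facet. One side of the inequality is supplied by the long computation of Buchta and Reitzner \cite{bucRei}, who solved Klee's problem by showing that
\begin{equation}\label{eq:klee}
\frac{V(T)}{|T|}=\frac{13}{720}-\frac{\pi^2}{15\,015}=0.01739\ldots
\end{equation}
The other side, $V(T,c)$, is estimated by computer from the even moments up to order 26. We use a circular cone instead. Its rotational symmetry makes it possible to estimate both sides directly.

\begin{prop}\label{prop:main}
Let $C=\{(x,y,t): t\ge0,\ \sqrt{x^2+y^2}\le 1-t\}$, so that the origin $o$ is the center of the base of $C$. Then
\[
V(C,o)\le\frac{27\pi}{4096\sqrt2}<\frac{7}{150\pi}<V(C).
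\]
\end{prop}

Theorem~\ref{Th1} follows from Lemma~\ref{lem:cut} and Proposition~\ref{prop:main}. The idea behind the proposition is that both expectations are volumes of convex sets, by Vitale's formula \cite{vitale} for random determinants. Up to a factor, $V(C)$ is the volume of the four-dimensional lift zonoid of Koshevoy and Mosler \cite{km}, and we bound it from below by placing discs inside this set. The number $V(C,o)$ is the volume of a three-dimensional zonoid, and Urysohn's inequality bounds it from above. This second step works for every body and involves second moments only.

\begin{theorem}\label{Th2}
Let $X$ be uniform in a convex body $K\subset\R^3$, let $z\in K$, and let $M=\E\,(X-z)(X-z)^{\top}$. Then
\[
V(K,z)\le\frac{9\pi}{1024}\sqrt{\det(5M)}.
\]
\end{theorem}

Applying isoperimetric inequalities to zonoids is a standard device of stochastic geometry, see \cite[Section~4.6]{schWeil}, and we claim no novelty for the method behind Theorem~\ref{Th2}. The contributions of this note are the observation that this bound is strong enough for Meckes' question, and the lower bound for the cone.

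\bigskip
Section~\ref{sec:moments} contains the proof of Theorem~\ref{Th2}. It also shows that, for a reader who accepts \eqref{eq:klee}, one $3\times3$ determinant then replaces all the computations of \cite{krr}. In Section~\ref{sec:proof} we prove the lower bound for the cone, which makes \eqref{eq:klee} unnecessary, and Lemma~\ref{lem:cut}. Background on convex bodies and on random polytopes can be found in \cite{schneider} and \cite{schWeil}.

\section{The First Moment of the Volume of Random Simplices}\label{sec:moments}

The \emph{zonoid} $Z(W)$ of a bounded random vector $W$ in $\R^d$ is the compact convex set with support function
\[
h_{Z(W)}(u)=\E\,\langle u,W\rangle_+ ,\qquad\text{where } t_+=\max(t,0).
\]
We use two classical facts. First, if $W_1,\dots,W_d$ are independent copies of $W$, then \cite{vitale}
\begin{equation}\label{eq:vitale}
\E\,|\det(W_1,\dots,W_d)|=d!\,|Z(W)|.
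\end{equation}
(When $W$ takes finitely many values, this is the usual formula for the volume of a sum of segments. The general case follows by approximation.) Second, Urysohn's inequality \cite[Chapter~7]{schneider} states that every compact convex set $Z\subset\R^3$ satisfies
\begin{equation}\label{eq:urysohn}
|Z|\le\frac{4\pi}{3}\Big(\int_{S^2}h_Z\,d\sigma\Big)^3,
\end{equation}
where $\sigma$ is the uniform probability measure on the unit sphere.

\begin{proof}[Proof of Theorem~\ref{Th2}]
An invertible affine map multiplies both sides by the same factor, so we may assume that $z=o$ and that $5M$ is the identity matrix. Then $\E\|X\|^2=3/5$. With $\rho(u)=\max\{r\ge0: ru\in K\}$, polar coordinates give
\[
(k+3)\,\E\|X\|^k=\frac{4\pi}{|K|}\int_{S^2}\rho^{k+3}\,d\sigma,\qquad k=0,1,2.
\]
By the Cauchy--Schwarz inequality, $(4\,\E\|X\|)^2\le 3\cdot5\,\E\|X\|^2=9$, that is, $\E\|X\|\le3/4$. Since $\int_{S^2}\langle u,x\rangle_+\,d\sigma(u)=\|x\|/4$, we obtain from \eqref{eq:vitale} and \eqref{eq:urysohn}
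\[
V(K,o)=\frac16\,\E\,|\det(X_1,X_2,X_3)|=|Z(X)|
\le\frac{4\pi}{3}\Big(\frac{\E\|X\|}{4}\Big)^3\le\frac{9\pi}{1024}.\qedhere
\]
\end{proof}

A uniform point of the cone $C$ can be written as
\begin{equation}\label{eq:X}
X=\big((1-H)\xi,\ (1-H)\eta,\ H\big),
\end{equation}
where $(\xi,\eta)$ is uniform in the unit disc $B^2$, and $H$ is independent of $(\xi,\eta)$ with density $3(1-t)^2$ on $[0,1]$. We have $\E\xi^2=\E\eta^2=\frac14$, $\E(1-H)^2=\frac35$ and $\E H^2=\frac1{10}$. Hence $5M=\operatorname{diag}(\frac34,\frac34,\frac12)$ for $z=o$, and Theorem~\ref{Th2} gives
\begin{equation}\label{eq:upper}
V(C,o)\le\frac{27\pi}{4096\sqrt2}=0.01464\ldots
\end{equation}

\medskip\noindent
\emph{Remark} (not used below). Let $T=\co{o,e_1,e_2,e_3}$ and $c=(\frac13,\frac13,0)$. Each coordinate of a uniform point in $T$ has mean $\frac14$ and second moment $\frac1{10}$, and the product of two different coordinates has mean $\frac1{20}$. Thus, for $z=c$,
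\[
5M=\frac1{36}\begin{pmatrix}8&-1&-6\\-1&8&-6\\-6&-6&18\end{pmatrix},
\qquad \det(5M)=\frac1{96}.
\]
As $|T|=\frac16$, Theorem~\ref{Th2} yields $V(T,c)/|T|\le\frac{9\pi}{1024}\sqrt{3/8}=0.01690\ldots$ This is smaller than \eqref{eq:klee}, and also smaller than the bound $0.01737\ldots$ obtained in \cite{krr}.

\section{Proof of Theorem 1}\label{sec:proof}

We need one estimate for caps of the disc.

\begin{lemma}\label{lem:cap}
Let $(\xi,\eta)$ be uniform in $B^2$, let $x\in[-1,1]$ and $p=\Prob(\xi\ge x)$. Then
\[
\E\,\xi\one_{\{\xi\ge x\}}\ge\frac{8}{3\pi}\,p(1-p).
\]
\end{lemma}

\begin{proof}
The density $\frac4\pi\sqrt{1-t^2}$ of $|\xi|$ decreases on $[0,1]$. So the inverse $\tau$ of its distribution function is convex, with $\tau(0)=0$ and $\int_0^1\tau=\E|\xi|=\frac4{3\pi}$. Put $g=\Prob(|\xi|\le|x|)=|1-2p|$. Convexity gives $\int_0^g\tau=g\int_0^1\tau(gu)\,du\le g^2\int_0^1\tau$. By the symmetry of $\xi$,
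\[
\E\,\xi\one_{\{\xi\ge x\}}=\frac12\int_g^1\tau\ \ge\ \frac{1-g^2}{2}\cdot\frac4{3\pi}=\frac8{3\pi}\,p(1-p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
In the notation of \eqref{eq:X}, let
\[
W=\big(1,\ H,\ (1-H)\xi,\ (1-H)\eta\big),\qquad Z=Z(W)\subset\R^4 .
\]
The random tetrahedron has volume $\frac16|\det(W_1,\dots,W_4)|$, so $V(C)=4|Z|$ by \eqref{eq:vitale}. The set $Z$ is invariant under rotations of the last two coordinates, because the law of $W$ is. It contains $\E\,W\one_A$ for every event $A$, because $\langle u,\E\,W\one_A\rangle\le h_Z(u)$ for all $u$.

\medskip\noindent
\emph{Discs in $Z$.} Given a measurable function $p:[0,1]\to[0,1]$, put
\[
a=\E\,p(H),\qquad b=\E\,Hp(H),\qquad m=\E\,(1-H)\,p(H)\big(1-p(H)\big).
\]
Define $x(t)\in[-1,1]$ by $\Prob(\xi\ge x(t))=p(t)$, and let $A=\{\xi\ge x(H)\}$. Conditioning on $H$ and using Lemma~\ref{lem:cap}, we find $\E\,W\one_A=(a,b,r,0)$ with $r\ge\frac{8m}{3\pi}$. Since $\E W=(1,\frac14,0,0)$, the complement of $A$ gives the point $(1-a,\frac14-b,-r,0)$. By rotation invariance and convexity, $Z$ contains the two discs
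\begin{equation}\label{eq:discs}
\{(a,b)\}\times\tfrac{8m}{3\pi}B^2
\qquad\text{and}\qquad
\{(1-a,\tfrac14-b)\}\times\tfrac{8m}{3\pi}B^2 .
\end{equation}

\medskip\noindent
\emph{Choice of $p$.} For $q,w\in(0,1)$ take
\[
p(t)=q\,\frac{1-t/w}{1-t}\quad\text{for } t\le w,\qquad p(t)=0\quad\text{for } t>w .
\]
Then $0\le p\le1$, and all integrands are polynomials. With $s=1-w$,
\begin{align*}
a&=3q\int_0^w(1-t)\Big(1-\frac tw\Big)\,dt=\frac{qw(3-w)}2,\\
b&=3q\int_0^wt(1-t)\Big(1-\frac tw\Big)\,dt=\frac{qw^2(2-w)}4,\\
m&=a-b-3q^2\int_0^w(1-t)\Big(1-\frac tw\Big)^2dt=\frac{qw}4\big(3+2s+s^2-q(3+s)\big),
\end{align*}
and
\[
\frac{\partial(a,b)}{\partial(q,w)}=\frac{qw^2(6-6w+w^2)}8=\frac{qw^2(1+4s+s^2)}8 .
\]
The ratio $b/a=w(2-w)/(6-2w)$ increases strictly from $0$ to $\frac14$ as $w$ runs from $0$ to $1$. So $(q,w)\mapsto(a,b)$ is injective, and its image $\Omega$ lies below the line $b=a/4$. The reflected points $(1-a,\frac14-b)$ lie above this line. Hence all the discs \eqref{eq:discs} are disjoint.

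\medskip\noindent
\emph{The volume of the discs.} By Fubini's theorem and a change of variables,
\begin{align*}
V(C)=4|Z|&\ge 8\pi\Big(\frac8{3\pi}\Big)^2\int_\Omega m^2\,da\,db\\
&=\frac4{9\pi}\int_0^1(1-s)^4(1+4s+s^2)\int_0^1q^3\big(3+2s+s^2-q(3+s)\big)^2\,dq\,ds\\
&=\frac1{135\pi}\int_0^1(1-s)^4(1+4s+s^2)(9+24s+40s^2+36s^3+15s^4)\,ds .
\end{align*}
Multiplying out the last two factors and using $\int_0^1(1-s)^4s^k\,ds=\frac{4!\,k!}{(k+5)!}$, we see that the last integral equals
\[
\frac95+\frac{60}{30}+\frac{145}{105}+\frac{220}{280}+\frac{199}{630}+\frac{96}{1260}+\frac{15}{2310}=6.36\ldots>6.3 .
\]
Therefore $V(C)>\frac{6.3}{135\pi}=\frac7{150\pi}=0.01485\ldots$, which exceeds the bound \eqref{eq:upper}.
\end{proof}

It remains to turn $C$ into a pair of bodies. Following Rademacher \cite{rad}, we create a vertex near the boundary point and then cut it off.

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
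For $v\notin C$ let $K$ be the convex hull of $C$ and $v$. As $v\to z$ we have $|K\setminus C|\to0$, hence $V(K)\to V(C)$ and $V(K,v)\to V(C,z)$. So we can fix $v\notin C$ with $V(K,v)<V(K)$.

Choose an affine function $f$ with $f(v)=0$ and $f\ge1$ on $C$. For $0<\varepsilon<1$ consider the convex body $L=K\cap\{f\ge\varepsilon\}$, and put $S=K\setminus L$ and $\delta=|S|/|K|>0$. Every point of $S$ has the form $(1-t)v+ty$ with $y\in C$ and $0\le t<\varepsilon$. Thus $S$ shrinks to $v$, and $\delta\to0$, as $\varepsilon\to0$. Let $Y$ be uniform in $S$. Conditioning on how many of four uniform points of $K$ fall into $S$ gives
\[
V(K)=(1-\delta)^4\,V(L)+4\delta(1-\delta)^3\,\E V(L,Y)+O(\delta^2).
\]
Consequently, as $\varepsilon\to0$,
\[
\frac{V(K)-V(L)}{4\delta}=\E V(L,Y)-V(L)+O(\delta)\ \longrightarrow\ V(K,v)-V(K)<0 .
\]
Hence $V(L)>V(K)$ for all small $\varepsilon$.
\end{proof}

By Proposition~\ref{prop:main}, the cone $C$ and the point $o\in\bd C$ satisfy the hypothesis of Lemma~\ref{lem:cut}. This proves Theorem~\ref{Th1}.

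\end{document}
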